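\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\gth}{\langle\theta\rangle}
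\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\N}{N}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ram}{Ram}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Tam}{Tam}

\title[Equivariant Lefschetz numbers]{Equivariant Lefschetz numbers and the
cohomology growth of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be an automorphism of finite order of a simply connected semisimple group
over a number field. We give an exact formula for the Lefschetz number of $\theta$ on any
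$\theta$-stable congruence subgroup, with coefficients twisted by any representation of a
congruence quotient. It contains Kionke's formula for the standard symplectic involution.
Suitable twists give lower bounds for the cohomology which exceed the ordinary Lefschetz
number by a power of the level. For $\SL_n$ over a quaternion algebra the exponent of the
level rises from $2n^2+n$ to $3n^2-\varepsilon$, and the new bound holds for the cuspidal
cohomology in every degree of the tempered range.
\end{abstract}
\maketitle

\section{Introduction}

The Betti numbers of an arithmetic group are hard to bound from below when its Euler
characteristic is zero. Following Harder and Rohlfs (see \cite{Ro}), one may then turn to
the Lefschetz number of an automorphism $\theta$ of finite order. Non-vanishing theorems
at deep level were obtained in this way by Rohlfs--Speh \cite{RS1},
Borel--Labesse--Schwermer \cite{BLS} and Barbasch--Speh \cite{BS}. Kionke \cite{Ki1} found
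a closed formula for the standard symplectic involution on torsion-free principal
congruence subgroups of $\SL_n(D)$, where $D$ is a quaternion algebra.

At level $\fa$ these Lefschetz numbers have size about $\N(\fa)^{\dim H}$, where $H$ is
the group of fixed points. The lower bounds for Betti numbers in \cite{Ki1}, and those for
compact $3$-manifolds in \cite{KS}, are of this size; see also \cite{Ki2} for $p$-adic
towers. Here we compute the Lefschetz number separately on each isotypic component for the
congruence quotient, for general groups and automorphisms. This exhibits much more
cohomology.

\subsection{The main results}
Let $G$ be a simply connected semisimple group over a number field $F$. We assume
strong approximation, that is, $G(F)$ is dense in $G(\A_f)$. Let $\gth$ be a cyclic group
of order $d$ which acts on $G$ by $F$-automorphisms. Let $K\subset G(\A_f)$ be a
$\theta$-stable open compact subgroup and put $\Gamma=G(F)\cap K$; this group may have
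torsion. Let $W$ be a rational representation of $(\Res_{F/\Q}G)\rtimes\gth$, and let $V$
be a representation of $K\rtimes\gth$ with open kernel. Both are complex and finite
dimensional. We study
\[
 \cL(\theta,\Gamma,V\otimes W)=\sum_i(-1)^i\Tr\bigl(\theta\,|\,H^i(\Gamma,V\otimes W)\bigr).
\]

If $s$ is an element of finite order in the coset $G(F)\theta$, then its centraliser $H_s$
in $G$ is connected and reductive. We put $H=H_\theta$. We call $s$ \emph{relevant} if
$\Res_{F/\Q}H_s$ has a maximal $\R$-torus which is compact modulo the maximal $\Q$-split
central torus. For semisimple $H_s$ this says that $H_s(F\otimes\R)$ has a compact Cartan
subgroup. Let $\cY(s)$ be the set of elements of $K\theta$ which are conjugate to $s$ under
$G(\overline\Q\otimes_\Q\A_f)$. In Section \ref{sec:euler} we normalise the Haar measure on
the centraliser of $y\in\cY(s)$, and we define an explicit integer $w_s(y)$. It depends
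only on the $G(\A_f)$-conjugacy class of $y$, and not on $K$, $V$ or $W$.

\begin{maintheorem}
\emph{(i)} We have
\begin{equation}\label{eq:main}
 \cL(\theta,\Gamma,V\otimes W)=\sum_s\Tr(s|W)\sum_{y\in\cY(s)/K}
 w_s(y)\,\frac{\Tr(y|V)}{\vol Z_K(y)},
\end{equation}
where $s$ runs over the relevant elements of $G(F)\theta$ up to
$G(\overline F)$-conjugacy. Only finitely many terms are non-zero, and $w_s(s)\neq0$ for
every $s$.

\emph{(ii)} If $K$ is contained in a certain open compact subgroup, which depends only on
$G$ and $\theta$, then only $s=\theta$ and the $G(\A_f)$-conjugates $y$ of $\theta$
contribute. For such $K$ we have $\cL(\theta,\Gamma,W)\neq0$ if and only if $\theta$ is
relevant and $\Tr(\theta|W)\ne0$.
\end{maintheorem}

We spell this out for symplectic involutions. Let $D$ be a quaternion algebra over $F$
which ramifies at $r$ real places, and let $G=\SL_n(D)$, with $n\geq2$ if $D$ is totally
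definite. Let $\Lambda=M_n(\Lambda_D)$ for a maximal order $\Lambda_D$, and let
$\tau(x)=\overline x^{\,T}$. At a finite place $v$ all symplectic involutions on $M_n(D_v)$
are conjugate, so their unitary groups are isomorphic. Let $\vol_0$ be the product of the
Haar measures on these groups which give $\{g\in\Lambda_v: g\tau(g)=1\}$ volume one.

\begin{theorem}\label{thm:symp}
Let $\sigma$ be any involution of symplectic type on $M_n(D)$ and let
$\theta(g)=\sigma(g)^{-1}$. Let $K$ be any $\theta$-stable open compact subgroup for which
$\Gamma$ is torsion-free. Then
\[
 \cL(\theta,\Gamma,V\otimes W)=C\sum_{\epsilon=\pm1}\Tr(b_\epsilon\theta|W)
 \sum_b\frac{\Tr(b\theta|V)}{\vol_0\{k\in K: kb\sigma(k)=b\}},
\]
\[
 C=2^{-r}(-1)^{rn(n+1)/2}\prod_{j=1}^n\Bigl(\zeta_F(1-2j)
 \prod_{\fp\in\Ram_f(D)}\bigl(\N(\fp)^j+(-1)^j\bigr)\Bigr).
\]
Here $b_\epsilon\in G(F)$ is any $\sigma$-symmetric element of pfaffian $\epsilon$, and $b$
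runs over the $\sigma$-symmetric elements of $K$ of pfaffian $\epsilon$, modulo
$b\mapsto kb\sigma(k)$ for $k\in K$.
\end{theorem}

The Main Theorem of \cite{Ki1} is the case where $\sigma=\tau$, $V$ is trivial and $K$ is a
principal congruence subgroup for $\Lambda$. Only $b=1$ occurs in that case.

Our second main result uses the freedom to choose $V$. Return to a general $G$, and let
$\Gamma(\fa)$ be the principal congruence subgroup of level $\fa$ (see the Notation below).
Let $u$ be the number of positive roots of $G$, let $\beta=\frac12(\dim H+\rk H)$, and let
$\omega(\fa)$ be the number of prime divisors of $\fa$.

\begin{theorem}\label{thm:growth}
Assume that $\theta$ is relevant and $\Tr(\theta|W)\neq0$. There are $c>0$ and an ideal
$\fa_1$ such that
\[
 \dim H^\bullet(\Gamma(\fa),W)\ \geq\ c^{1+\omega(\fa)}\,\N(\fa)^{u+\beta}
\]
for every ideal $\fa\subseteq\fa_1$. The bound holds for all but finitely many ideals $\fa$
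if the following condition is satisfied:
\begin{itemize}
\item[$(*)$] $H$ is semisimple and simply connected, and $\dim H_s\leq\dim H$ for all
$s\in G(F)\theta$ of finite order.
\end{itemize}
\end{theorem}

Recall that $c^{\omega(\fa)}\gg_\varepsilon\N(\fa)^{-\varepsilon}$. The gain
$u+\beta-\dim H$ over the ordinary Lefschetz number is the number of positive roots of $G$
minus that of $H$.

\subsection{Applications}
For an arithmetic subgroup $\Gamma_0\subset G(F)$ we put
$\Gamma_0(\fa)=\Gamma_0\cap\Gamma(\fa)$. We write $B$ for the sum of all Betti numbers.

\subsubsection{Cuspidal cohomology of $\SL_n(D)$}

\begin{corollary}\label{cor:cusp}
Let $F$ be totally real, $n\geq2$ and $G=\SL_n(D)$, with symmetric space $X$. Let $W$ be
irreducible and self-dual, and let $\varepsilon>0$. For all but finitely many ideals $\fa$
we have
\[
 \dim H^i_{\rm cusp}(\Gamma(\fa),W)\geq\N(\fa)^{3n^2-\varepsilon}
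 \qquad\text{whenever}\quad|2i-\dim X|\leq(n-1)[F:\Q].
\]
For every arithmetic subgroup $\Gamma_0$ there is $\kappa>0$ such that, for all $\fa$,
\[
 B(\Gamma_0(\fa))\geq\kappa\,[\Gamma_0:\Gamma_0(\fa)]^{\frac{3n^2}{4n^2-1}-\varepsilon}.
\]
\end{corollary}

The exponent of the index in \cite{Ki1} is $n(2n+1)/(4n^2-1)$, which tends to $1/2$,
whereas ours stays above $3/4$. For $\Gamma(N)\subset\SL_{2n}(\Z)$ and all large $N$ we
obtain $\dim H^i_{\rm cusp}(\Gamma(N),\C)\geq N^{3n^2-\varepsilon}$ for
$n^2\leq i\leq n^2+n-1$. These are all the degrees in which this group can have cuspidal
cohomology.

\subsubsection{Hyperbolic manifolds of odd dimension}

\begin{corollary}\label{cor:hyp}
Let $F$ be totally real and $n\geq1$. Let $f$ be a quadratic form over $F$ which has
signature $(2n+1,1)$ at one real place and is definite at the others. For every arithmetic
subgroup $\Gamma_0$ of $\Spin(f)$ and every $\varepsilon>0$ we have
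\[
 B(\Gamma_0(\fa))\geq[\Gamma_0:\Gamma_0(\fa)]^{\frac{2n}{2n+1}-\varepsilon}
\]
for all but finitely many $\fa$. If $n=1$, the same holds for the first Betti number.
\end{corollary}

For compact $3$-manifolds this replaces the exponent $1/2$ of Kionke--Schwermer \cite{KS}
by $2/3-\varepsilon$. They reach $2/3$ along particular sequences in Bianchi groups.
Cossutta--Marshall \cite{CM} obtain the exponent $2i/(2n+1)$ for theta lifts in small
degrees $i$. Ours is the value of this expression at $i=n$.

\subsection{Related work and what remains open}
The proof of \eqref{eq:main} combines Rohlfs' method with Kottwitz's way of summing over a
stable conjugacy class \cite{Ko2}. This combination is not new: stabilised expressions for
Lefschetz numbers are due to Rohlfs--Speh \cite{RS2}; see also Labesse \cite{La}. For
$\GL_n$, related twisted trace formulas with a supercuspidal component are used by
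Chenevier--Clozel \cite{CC} and, in the level aspect, by Takanashi--Wakatsuki \cite{TW}.
The idea of exploiting the large degrees of representations of congruence quotients goes
back at least to Sarnak--Xue \cite{SX}, and the representations we use are classical
\cite{DL,Ho}. The main new ingredient is Proposition \ref{prop:local}, which controls their
degrees and twisted traces uniformly in the place and the level. To our knowledge Theorem
\ref{thm:growth} and its corollaries are new.

We do not prove matching upper bounds for the cohomology, and the known ones (see
\cite{CE}) are much larger. We do show that at prime level the equivariant Lefschetz
numbers of $\theta$ cannot give a larger exponent (Proposition \ref{prop:sharp}).

\subsection{Structure of this article}
Section \ref{sec:finite} concerns elements of finite order and the fixed point formula.
Section \ref{sec:euler} defines the measures and the weights $w_s(y)$. In Section
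\ref{sec:local} we construct the representations $V$. All results stated above are proved
in Section \ref{sec:proof}.

\subsection*{Notation}
The ring of integers of $F$ is $\cO$, and ideals are non-zero. At a finite place $v$ we
have the valuation ring $\cO_v$, its maximal ideal $\fp=(\varpi)$ and the residue field
$\Fq$ of characteristic $p$. We fix a faithful $F$-representation of $G\rtimes\gth$ and a
$\theta$-stable lattice in it. For $k\geq0$ let $K_v(k)\subset G(F_v)$ consist of the
elements which preserve the completed lattice and act trivially modulo $\fp^k$. For
$\fa=\prod\fp_v^{k_v}$ put $K(\fa)=\prod K_v(k_v)$ and $\Gamma(\fa)=G(F)\cap K(\fa)$. For
$\SL_n(D)$ and $\sigma=\tau$ we take the lattice $\Lambda\oplus\Lambda$, on which $g$ acts
by $(g,\theta(g))$ and $\theta$ swaps the summands. This gives the groups of \cite{Ki1}.
Lie algebras are denoted by gothic letters, $\cW$ is the absolute Weyl group of $G$, and
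\emph{geometric} conjugacy is conjugacy over an algebraic closure.

\section{Elements of finite order}\label{sec:finite}

\subsection{Centralisers}\label{sec:steinberg}
We recall results of Steinberg (\cite[\S\S7--8]{St}, \cite[Thm.~1.8]{DM}). They hold over
an algebraically closed field for any $s\in G\theta$ whose order is finite and invertible
in the field. The group $H_s$ is connected and reductive. If $S$ is a maximal torus of
$H_s$, then $T=Z_G(S)$ is a maximal torus of $G$ and $T^s=S$. The torus $T$ lies in an
$s$-stable Borel subgroup $TU$, and $SU^s$ is a Borel subgroup of $H_s$.

The action of $s$ on the based root datum depends only on $\theta$. Hence $\rk H_s=\rk H$.
Each orbit of positive roots contributes at most a line to $\Lie(U)^s$. Therefore $H_s$ has
at most as many positive roots as $\theta$ has orbits on the positive roots of $G$.

\begin{lemma}\label{lem:sigma}
For every sufficiently large finite set $\Sigma\neq\emptyset$ of finite places there is
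$k_0\geq1$ such that the following holds for all $s\in\Gamma(\cO)\theta$ of finite order.
\begin{enumerate}
\item Let $v\notin\Sigma$. Then $p$ does not divide the order of $s$, and $G$ and the
centraliser of $s$ are reductive group schemes over $\cO_v$. If $s$ is geometrically
conjugate to $\theta$, then it is $K_v(0)$-conjugate to $\theta$. Otherwise the reductions
of $s$ and $\theta$ modulo $\fp$ are not geometrically conjugate.
\item If $v\in\Sigma$ and $s\in K_v(k_0)\theta$, then $s$ is $G(F_v)$-conjugate to
$\theta$.
\end{enumerate}
In particular, if $\fa_0=\prod_{v\in\Sigma}\fp_v^{k_0}$, then all elements of finite order
in $\Gamma(\fa_0)\theta$ are $G(\A_f)$-conjugate to $\theta$.
\end{lemma}

\begin{proof}
An arithmetic group has finitely many conjugacy classes of elements of finite order. So for
(1) we may fix $s$. The $F$-scheme $\{x: x^{-1}\theta x=s\}$ is empty or an $H$-torsor.
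After inverting finitely many primes the same is true of its integral model. By the
theorems of Lang and Hensel, a torsor under a reductive $\cO_v$-group scheme with connected
fibres has an $\cO_v$-point. This proves (1).

The map $G\times H\to G\theta$, $(x,h)\mapsto x^{-1}h\theta x$, is a submersion at $(1,1)$,
because $\fg=\fh\oplus(1-\theta)\fg$. So for large $k_0$ every element of $K_v(k_0)\theta$
is $G(F_v)$-conjugate to some $h\theta$, with $h$ in a given torsion-free open subgroup of
$H(F_v)$. If $h\theta$ has finite order, then $h=1$.
\end{proof}

\subsection{The fixed point formula}
We write $\chi$ for the rational (orbifold) Euler characteristic of an arithmetic group.
The following formula is well known (cf.\ \cite{Br,Ro}).

\begin{lemma}\label{lem:fixed}
With $s$ running over the $\Gamma$-conjugacy classes of elements of finite order in
$\Gamma\theta$, we have
\[
 \cL(\theta,\Gamma,V\otimes W)=\sum_s\chi(Z_\Gamma(s))\Tr(s|V)\Tr(s|W).
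\]
\end{lemma}

\begin{proof}
Take a torsion-free, $\theta$-stable, normal subgroup $\Gamma'$ of finite index in $\Gamma$
which acts trivially on $V$. The left hand side is the average of
$\cL(\gamma\theta,\Gamma',V\otimes W)$ over $\gamma\in\Gamma/\Gamma'$. Let $X$ be the
symmetric space. The fixed point set of $\gamma\theta$ on $\Gamma'\backslash X$ is the
disjoint union of the aspherical manifolds $Z_{\Gamma'}(s)\backslash X^s$, where $s$ runs
over the $\Gamma'$-classes of elements of finite order in $\Gamma'\gamma\theta$. By the
Lefschetz fixed point principle for maps of finite order, each of them contributes
$\chi(Z_{\Gamma'}(s))\Tr(s|V\otimes W)$. The $\Gamma$-class of $s$ splits into
$[\Gamma:\Gamma'Z_\Gamma(s)]$ classes under $\Gamma'$, and
$[\Gamma:\Gamma'Z_\Gamma(s)]\,\chi(Z_{\Gamma'}(s))=[\Gamma:\Gamma']\,\chi(Z_\Gamma(s))$.
\end{proof}

\section{Euler characteristics and Galois cohomology}\label{sec:euler}

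In this section we restrict scalars and assume $F=\Q$. We fix $s\in G(\Q)\theta$ of finite
order and write $I=H_s$. The inner twist of $I$ by a cohomology class $\xi$ is denoted by
$I^\xi$.

\subsection{Measures}
If $s$ is not relevant, then all arithmetic subgroups of $I$ and of its inner forms have
Euler characteristic zero \cite{Ha}. Assume that $s$ is relevant. Let $A_I$ be the maximal
$\Q$-split central torus of $I$, and let $S$ be a maximal $\R$-torus which is compact
modulo $A_I$. Let $2\delta(I)$ be the dimension of the symmetric space of the derived group
of $I$, and put
\[
 \nu(I)=\bigl|\ker\bigl(H^1(\R,S)\to H^1(\R,I)\bigr)\bigr|.
\]
This is the index of the real Weyl group of $S$ in the complex one.

Haar measures are transported between inner forms by means of invariant differential forms.
On $I(\R)/A_I(\R)^0$ we take the measure whose transport to the compact inner form has
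total mass one. On $I(\A_f)$ we take the measure $\vol$ whose product with it is the
Tamagawa measure. The centraliser of $y\in\cY(s)$ is locally an inner form of $I$, so
$\vol Z_K(y)$ is defined. Harder's Gau\ss-Bonnet Theorem (\cite{Ha}; for the adelic form
see \cite[\S7]{GKM} and \cite[\S3]{Ki1}) states that, for $C\subset I(\A_f)$ open and
compact,
\begin{equation}\label{eq:mass}
 \sum_{h\in I(\Q)\backslash I(\A_f)/C}\chi\bigl(I(\Q)\cap hCh^{-1}\bigr)
 =\frac{(-1)^{\delta(I)}\,\nu(I)\Tam(I)}{\vol C}.
\end{equation}
Here $\Tam(I)$ is the Tamagawa number.

\subsection{The weights}
Let $\cA(I)$ be the torsion subgroup of the Galois coinvariants of the algebraic
fundamental group of $I$. It does not change under inner twists. There are canonical maps
$\inv_v:H^1(\Q_v,I)\to\cA(I)$, and we need four facts.
\begin{enumerate}
\item[(K1)] The image of $H^1(\Q,I)\to\bigoplus_vH^1(\Q_v,I)$ is the kernel of
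$\sum_v\inv_v$ \cite[Prop.~2.6]{Ko2}.
\item[(K2)] By twisting, the fibre of this map through $\xi$ has $|\ker^1(\Q,I^\xi)|$
elements. Moreover $\Tam(I^\xi)=|\cA(I)|/|\ker^1(\Q,I^\xi)|$ (\cite{Ko3}, with the Hasse
principle \cite[Ch.~6]{PR}).
\item[(K3)] The map $H^1(\R,S)\to H^1(\R,I)$ is onto \cite[Lemma~10.2]{Ko2}. By twisting,
its fibre through $\eta$ has $\nu(I^\eta)$ elements.
\item[(K4)] If $\xi\in H^1(\Q,I)$ is trivial at all finite places, then
$\delta(I^\xi)\equiv\delta(I)\bmod2$. This is the product formula for the signs of
\cite{Ko1}.
\end{enumerate}

An element $y=x^{-1}sx$ of $\cY(s)$ defines a class
$(\xi_p(y))_p\in\bigoplus_pH^1(\Q_p,I)$, namely the coboundary of $x$. Two elements define
the same class if and only if they are $G(\A_f)$-conjugate.

\begin{definition}
We put $w_s(y)=|\cA(I)|\sum_\eta(-1)^{\delta(I^\eta)}$. The sum runs over the
$\eta\in H^1(\R,S)$ which become trivial in $H^1(\R,G)$ and satisfy
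$\inv_\infty(\eta)+\sum_p\inv_p(\xi_p(y))=0$.
\end{definition}

\begin{lemma}\label{lem:weight}
Let $y\in\cY(s)$. With $s'$ running over the $G(\Q)$-classes in $G(\Q)\theta$ which are
$G(\A_f)$-conjugate to $y$, we have
\[
 \sum_{s'}(-1)^{\delta(H_{s'})}\nu(H_{s'})\Tam(H_{s'})=w_s(y).
\]
Moreover $(-1)^{\delta(I)}w_s(s)>0$.
\end{lemma}

\begin{proof}
The $G(\Q)$-classes in the geometric class of $s$ correspond to the $\xi\in H^1(\Q,I)$
which become trivial in $H^1(\Q,G)$, and the centraliser attached to $\xi$ is $I^\xi$.
Since $G$ is simply connected, the Hasse principle shows that this is a condition on
$\xi_\infty$ alone. So we sum over the $\xi$ with $\xi_p=\xi_p(y)$ for all $p$ and with
$\xi_\infty$ trivial in $H^1(\R,G)$. By (K1), such a class $\xi_\infty$ occurs exactly if
$\inv_\infty(\xi_\infty)+\sum_p\inv_p(\xi_p(y))=0$. By (K2), the Tamagawa numbers of the
$I^\xi$ with given $\xi_\infty$ then add up to $|\cA(I)|$. By (K3), the factor $\nu(I^\xi)$
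turns the sum over $\xi_\infty$ into the sum over $\eta$.

For $y=s$ the class $\eta=1$ occurs, and all terms have the same sign by (K1) and (K4).
\end{proof}

\section{Representations of the congruence quotients}\label{sec:local}

We return to the ground field $F$. We need representations which have a large
$\theta$-trace, but which can occur only in modules of large dimension.

\begin{proposition}\label{prop:local}
If $\Sigma$ is large enough, there is $c>0$ with the following property. For every finite
place $v$ and every $k\geq1$ there are a group $J_v=K_v(m)$, with
$\lfloor k/2\rfloor\leq m\leq k$, and a representation $V_v$ of $(J_v/K_v(k))\rtimes\gth$
such that:
\begin{enumerate}
\item[(a)] $\dim M\geq c\,q^{ku}\dim\Hom_{J_v}(V_v,M)$ for every representation $M$ of
$K_v(0)/K_v(k)$.
\item[(b)] $|\Tr(\theta|V_v)|\cdot[K_v(0)^\theta:J_v^\theta]\geq c\,q^{k\beta}$.
\item[(c)] If $s\in\Gamma(\cO)\theta\cap J_v\theta$ is geometrically conjugate to $\theta$,
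then $\Tr(s|V_v)=\Tr(\theta|V_v)$.
\item[(d)] Let $v\notin\Sigma$ and $k=1$. Then $m=0$. If $s\in\Gamma(\cO)\theta$ has finite
order, is not geometrically conjugate to $\theta$, and satisfies $\dim H_s\leq\dim H$, then
$|\Tr(s|V_v)|\leq q^{-1/2}|\Tr(\theta|V_v)|$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Implied constants are independent of $v$ and
$k$. For $v\notin\Sigma$ they remain valid when $\Sigma$ is enlarged, so there we may
assume that $p$ is large. We have $[K_v(0)^\theta:K_v(m)^\theta]\gg q^{m\dim H}$. This
follows from smoothness if $v\notin\Sigma$, and from the exponential map if $v\in\Sigma$.

Choose a maximal torus $S$ of $H$, defined over $\cO_v$ if $v\notin\Sigma$ and over $F_v$
if $v\in\Sigma$. Any choice will do. Put $T=Z_G(S)$. Let $\langle\ ,\ \rangle$ be the
Killing form, and let $\psi$ be a character of $F_v$ which is trivial on $\cO_v$ but not on
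$\fp^{-1}$.

\subsection{The places in $\Sigma$}\label{sec:bad}
For bounded $k$ we take $m=k$ and $V_v$ trivial. Let $k$ be large. There is a lattice
$\fg_v\subset\fg(F_v)$, stable under $K_v(0)$ and $\theta$, with $K_v(j)=\exp(\fp^j\fg_v)$
for large $j$. Let $\fg_v^\#$ be the dual lattice. Put $m=\lceil k/2\rceil+c_0$ and
$l=k-m$. For a suitable constant $c_0$, the Campbell--Hausdorff formula shows that $\exp$
induces an isomorphism of groups $\fp^m\fg_v/\fp^k\fg_v\to J_v/K_v(k)$. The characters of
this group are
\[
 \psi_X(\exp Y)=\psi(\varpi^{-k}\langle X,Y\rangle),\qquad X\in\fg_v^\#/\fp^l\fg_v^\#.
\]

No root of $T$ is trivial on $S$, so some $X_0\in\fs(F_v)\cap d\,\fg_v^\#$ is regular in
$\fg$. The map
\[
 \Phi:\ft^\perp\times\ft\to\fg,\qquad\Phi(Y,X)=\Ad(\exp Y)X,
\]
has an invertible differential at $(0,X_0)$. It therefore restricts to a bi-Lipschitz
homeomorphism from a small open compact neighbourhood $\Omega'\times\Omega$ of $(0,X_0)$
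onto an open set. We may assume $\exp\Omega'\subset K_v(0)$ and
$\Omega\subset d\,\fg_v^\#$. Let $V_v$ be the sum of the distinct characters $\psi_X$ with
$X\in\Omega\cap\fs$. They are $\theta$-invariant, and we let $\theta$ act trivially on
$V_v$.

We have $\dim V_v\gg q^{l\rk H}$, and $l\rk H+m\dim H=k\beta+O(1)$. This gives (b). For
(a), let $Y$ and $X$ run over representatives of $\Omega'$ and $\Omega\cap\fs$ modulo
$\fp^l\fg_v^\#$. There are $\gg q^{2ul}\gg q^{ku}$ values of $Y$, and the map
$(Y,X)\mapsto\psi_{\Phi(Y,X)}$ has fibres of bounded size. The characters
$\psi_{\Phi(Y,X)}$ and $\psi_X$ are conjugate under $K_v(0)$, so they have the same
multiplicity in $M$. Summing the multiplicities proves (a).

In (c) we have $s=b\theta$ with $b\in J_v$ and $s^d=1$. As $\psi_{X/d}$ is
$\theta$-invariant,
\[
 \psi_X(b)=\psi_{X/d}(b)^d=\psi_{X/d}\bigl(b\,\theta(b)\cdots\theta^{d-1}(b)\bigr)=1.
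\]

\subsection{The places outside $\Sigma$, with $k\geq2$}\label{sec:deep}
Write $k=2m+e$ with $e\in\{0,1\}$, and put $\overline J=K_v(m)/K_v(k)$. The subgroup
$Z=K_v(k-m)/K_v(k)\cong\fg(\cO_v/\fp^m)$ is central in $\overline J$. Since $p$ is large,
the Killing form is perfect, and the characters of $Z$ are
$\psi_X(Y)=\psi(\varpi^{-m}\langle X,Y\rangle)$ with $X\in\fg(\cO_v/\fp^m)$.

Let $\mathcal R$ be the set of $X\in\fs(\cO_v/\fp^m)$ whose reduction modulo $\fp$ is
regular in $\fg$. The sum of the positive coroots is $\theta$-invariant, so for large $p$
no root vanishes identically on $\fs$ modulo $\fp$. Hence
$|\mathcal R|\geq\frac12q^{m\rk H}$. The centraliser of $X\in\mathcal R$ in
$\fg(\cO_v/\fp^m)$ is $\ft$. So an element of $G(\cO_v/\fp^m)$ which moves $X$ into
$\mathcal R$ normalises $\ft$, and hence $T$. It follows that the orbit of $X$ has
$\gg q^{2um}$ elements, of which at most $|\cW|$ lie in $\mathcal R$.

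We claim that for $X\in\mathcal R$ the irreducible representations $\rho$ of $\overline J$
lying over $\psi_X$ have dimension $q^{eu}$, and that
\begin{equation}\label{eq:heis}
 \sum_{\rho\ \theta\text{-stable}}|\Tr(\theta|\rho)|\geq q^{e\beta}.
\end{equation}
Here each $\rho$ is extended in any way to $\overline J\rtimes\gth$. For $e=0$ this is
clear. Let $e=1$. Then $\overline J/Z=\fg(\Fq)$, and the commutator pairing on this group
is $(Y,Y')\mapsto\psi(\varpi^{-1}\langle X,[Y,Y']\rangle)$, with radical $\ft(\Fq)$. Hence
the operators $\rho(j)$, for $j$ in a set of representatives of $(\fg/\ft)(\Fq)$, form a
basis of $\End(\rho)$. In particular $\dim\rho=q^u$. If $\rho$ is $\theta$-stable, then
conjugation by $\rho(\theta)$ permutes this basis up to scalars of absolute value one.
Therefore
\[
 |\Tr(\theta|\rho)|^2\leq|(\fg/\ft)(\Fq)^\theta|=q^{\dim H-\rk H}.
\]
Now consider the $\psi_X$-part $\bigoplus_\rho\End(\rho)$ of $\C[\overline J]$. It has a
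basis indexed by $\overline J/Z$. Since $p\nmid d$, every $\theta$-fixed coset has a
$\theta$-fixed representative. Taking the trace of $\theta$ gives
\[
 \sum_{\rho\ \theta\text{-stable}}|\Tr(\theta|\rho)|^2=|\fg(\Fq)^\theta|=q^{\dim H}.
\]
The last two formulas imply \eqref{eq:heis}.

Changing the extension multiplies $\Tr(\theta|\rho)$ by an arbitrary $d$-th root of unity.
The trace is real if $d=2$ and positive if $d=1$. So we can arrange that its real part is
at least half its absolute value. Let $V_v$ be the sum of these extensions, over all
$X\in\mathcal R$ and all $\theta$-stable $\rho$ over $\psi_X$. Then
$|\Tr(\theta|V_v)|\geq\frac14q^{m\rk H+e\beta}$, which gives (b). If $M_X$ denotes the
$\psi_X$-eigenspace in $M$, then
\[
 q^{eu}\dim\Hom_{J_v}(V_v,M)\leq\sum_{X\in\mathcal R}\dim M_X\ll q^{-2um}\dim M,
\]
which is (a). Finally $J_v$ is a pro-$p$ group and $p\nmid d$. So every $s\in J_v\theta$
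with $s^d=1$ is $J_v$-conjugate to $\theta$, and (c) follows.

\subsection{The places outside $\Sigma$, with $k=1$}\label{sec:DL}
We take $m=0$ and work with the reductions modulo $\fp$. Let $\Fr$ be the Frobenius map.
Choose a $\theta$-stable Borel subgroup $TU$ over $\overline{\mathbb F}_q$ and consider the
Deligne--Lusztig variety
\[
 \mathcal X=\{x\in G: x^{-1}\Fr(x)\in U\}.
\]
The group $G(\Fq)$ acts from the left, $T(\Fq)$ acts from the right, and $\theta$ acts
compatibly with both. For a character $\lambda$ of $T(\Fq)$ let $R_\lambda$ be the
$\lambda$-eigenspace in $H_c^\bullet(\mathcal X,\overline\Q_\ell)$, where we identify
$\overline\Q_\ell$ with $\C$. We use the following results of \cite{DL}.
\begin{itemize}
\item The Lefschetz number of an automorphism of order prime to $p$ is the Euler
characteristic of its fixed point set (Thm.~3.2).
\item The Euler characteristic of $\mathcal X$ is $\pm|G(\Fq)|_{p'}$, where the sign is
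determined by the $\Fq$-ranks of $G$ and $T$. This holds for every connected reductive
group (Thm.~7.1).
\item Let $q$ be large and let $\lambda$ be in general position, that is, fixed by no
non-trivial rational element of the Weyl group of $T$. Then $R_\lambda$ lies in a single
degree, which is independent of $\lambda$ (9.7, 9.9). It is irreducible of dimension
$|G(\Fq)|_{p'}/|T(\Fq)|\gg q^u$, and it determines $\lambda$ up to the Weyl group (6.8,
7.1). It is cuspidal if $T$ is anisotropic (8.3).
\end{itemize}

If $\lambda$ is $\theta$-invariant, then $G(\Fq)\rtimes\gth$ acts on $R_\lambda$. Let
$r_\lambda$ be the alternating trace. Let $s=g\theta$ be the reduction of an element of
finite order in $\Gamma(\cO)\theta$. Its order $d'$ is bounded and prime to $p$. For
$t\in T(\Fq)$ the automorphism $x\mapsto g\theta(x)t^{-1}=sx(t\theta)^{-1}$ of $\mathcal X$
has order prime to $p$. It fixes $x$ exactly if $x^{-1}sx=t\theta$. If there is a fixed
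point, then $s$ and $t\theta$ are $G(\Fq)$-conjugate by Lang's theorem, since $H_s$ is
connected. Conversely, let $x_0^{-1}sx_0=t\theta$ with $x_0\in G(\Fq)$. Then the fixed
point set is
\[
 x_0\cdot\{h\in H_{t\theta}: h^{-1}\Fr(h)\in U^{t\theta}\},
\]
a Deligne--Lusztig variety for the group $H_{t\theta}\cong H_s$ and the torus $S$. With a
sign depending only on $s$, and possibly after replacing $\lambda$ by $\lambda^{-1}$
throughout, we obtain
\begin{equation}\label{eq:DL}
 r_\lambda(s)=\pm\frac{|H_s(\Fq)|_{p'}}{|T(\Fq)|}\sum_{t:\ t\theta\sim s}\lambda(t).
\end{equation}

The range of summation is a union of cosets of $(1-\theta)T(\Fq)$. The quotient
$T(\Fq)/(1-\theta)T(\Fq)$ has order $|S(\Fq)|$ and is generated by $\rk G$ elements. The
cosets which occur are killed by $d'$, so their number is bounded. Put
$\beta(s)=\frac12(\dim H_s+\rk H)$, so that $|H_s(\Fq)|_{p'}\asymp q^{\beta(s)}$. From
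\eqref{eq:DL} we get
\begin{equation}\label{eq:DLsum}
 |r_\lambda(s)|\ll q^{\beta(s)-\rk H},\qquad
 \sum_{\lambda\ \theta\text{-invariant}}r_\lambda(s)=
 \begin{cases}\pm|H(\Fq)|_{p'}&\text{if }s\sim\theta,\\0&\text{otherwise.}\end{cases}
\end{equation}

Only $O(q^{\rk H-1})$ of the invariant characters are not in general position. To see this,
write $T(\Fq)=Y/(\Fr-1)Y$, where $Y$ is the cocharacter lattice. The characters fixed by
$\theta$ and by a rational Weyl group element $w\ne1$ are those of $Y'/(\Fr-1)Y'$, where
$Y'=Y/((1-\theta)Y+(1-w)Y)$. The group $Y'$ has bounded torsion. Its rank is less than
$\rk H$, because the sum of the positive roots is fixed by $\theta$ but not by $w$. As
$\Fr$ is $q$ times an automorphism of finite order, the assertion follows.

Let $V_v$ be the sum of the $R_\lambda$ with $\lambda$ invariant and in general position.
Each irreducible representation of $G(\Fq)$ occurs at most $|\cW|$ times in $V_v$, so (a)
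holds. By \eqref{eq:DLsum},
\[
 |\Tr(\theta|V_v)|=|H(\Fq)|_{p'}+O(q^{\beta-1}),\qquad
 \Tr(s|V_v)=O(q^{\beta(s)-1})\quad\text{if }s\not\sim\theta.
\]
Together with Lemma \ref{lem:sigma}(1) this gives (b), (c) and (d) for large $q$. The proof
of Proposition \ref{prop:local} is complete.\qed

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of the Main Theorem}
For (i) we may assume $F=\Q$. We start from Lemma \ref{lem:fixed}. The factor $\Tr(s|W)$ is
constant on geometric classes, and classes which are not relevant contribute zero.

Let $s'$ be relevant. Strong approximation gives $G(\Q)/\Gamma=G(\A_f)/K$. So the
$\Gamma$-classes in $\Gamma\theta$ which lie in the $G(\Q)$-class of $s'$ correspond to the
double cosets $H_{s'}(\Q)xK$ in $G(\A_f)$ with $x^{-1}s'x\in K\theta$. The centraliser
attached to $x$ is isomorphic to $H_{s'}(\Q)\cap xKx^{-1}$. The larger double cosets
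$H_{s'}(\A_f)xK$ correspond to the $K$-classes of the elements $y=x^{-1}s'x$. We apply
\eqref{eq:mass} within each of them. The sum of $\chi(Z_\Gamma(\gamma))\Tr(\gamma|V)$ over
these $\Gamma$-classes $\gamma$ is then
\[
 (-1)^{\delta(H_{s'})}\nu(H_{s'})\Tam(H_{s'})\sum_y\frac{\Tr(y|V)}{\vol Z_K(y)},
\]
where $y$ runs over the $K$-classes in $K\theta$ which are $G(\A_f)$-conjugate to $s'$. Now
we sum over the $s'$ in the geometric class of $s$. By Lemma \ref{lem:weight},
\begin{equation}\label{eq:class}
 \sum_{\gamma}\chi(Z_\Gamma(\gamma))\Tr(\gamma|V)
 =\sum_{y\in\cY(s)/K}w_s(y)\frac{\Tr(y|V)}{\vol Z_K(y)},
\end{equation}
where $\gamma$ runs over the $\Gamma$-classes in $\Gamma\theta$ which are geometrically
conjugate to $s$. This proves \eqref{eq:main}.

If $w_s(y)\neq0$, then $y$ is $G(\A_f)$-conjugate to a rational element by Lemma
\ref{lem:weight}. By strong approximation $y$ is then $K$-conjugate to an element of finite
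order in $\Gamma\theta$. So only finitely many terms are non-zero. If
$K\subseteq K(\fa_0)$, then Lemma \ref{lem:sigma} shows that each such $y$ is
$G(\A_f)$-conjugate to $\theta$. For relevant $\theta$ all these $y$ have the weight
$w_\theta(\theta)\ne0$, and $y=\theta$ is among them. This proves (ii).\qed

\subsection{Proof of Theorem \ref{thm:symp}}
Since $\Gamma$ is torsion-free, an element $b\theta\in\Gamma\theta$ of finite order has
square one. This means $\sigma(b)=b$. Such $b\in G$ form two geometric classes,
distinguished by $\pf(b)=\pm1$. Both contain rational points, as one sees by diagonalising
the hermitian form which defines $\sigma$. The pfaffian is also a complete invariant under
$G(F_v)$ for all finite $v$, and under $K_v(0)$ for almost all $v$
\cite[\S\S2.4, 5.2]{Ki1}. So $\cY(b_\epsilon\theta)/K$ is the index set in the theorem.

The centralisers are inner forms of the symplectic group of rank $n$. If $F$ has a complex
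place, they are not relevant, and also $C=0$. Let $F$ be totally real. Then they are
relevant and $\cA=0$. At a real place we have $S=U(1)^n$ and $H^1(\R,S)=\{\pm1\}^n$. If $D$
splits there, then $H^1(\R,G)$ is trivial and $\delta=n(n+1)/2$ for every twist. If $D$
ramifies, then the reduced norm identifies $H^1(\R,G)$ with $\{\pm1\}$, the map from
$H^1(\R,S)$ is the product, and $\delta(\Sp(a,n-a))=2a(n-a)$ is even. Hence every weight
equals
\[
 w=(-1)^{r'n(n+1)/2}\,2^{n[F:\Q]-r},\qquad r'=[F:\Q]-r.
\]

It remains to compare $\vol$ with $\vol_0$. Let $I$ be the unitary group of
$(\Lambda,\tau)$, and let $C_\fa\subset I(\A_f)$ be its principal congruence subgroup of
deep level $\fa$. The Euler characteristic computed in \cite[\S5.3]{Ki1} for the trivial
cocycle says that the left hand side of \eqref{eq:mass} for $C_\fa$ is
$2^{r-nr}C/\vol_0(C_\fa)$. The right hand side is $(-1)^{r'n(n+1)/2}2^{nr'}/\vol(C_\fa)$.
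Thus $w/\vol=C/\vol_0$, and the theorem follows from \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:growth}}
Let $\fa=\prod\fp_v^{k_v}$. For $v\mid\fa$ take $J_v$ and $V_v$ from Proposition
\ref{prop:local} with $k=k_v$. For the other $v$ take $J_v=K_v(0)$ and $V_v$ trivial. Put
$J=\prod J_v$, $V=\bigotimes V_v$ and $\Gamma_J=G(F)\cap J$. We allow the constant $c>0$ to
decrease from line to line.

The irreducible representations of $K(\cO)/K(\fa)$ are tensor products of local ones.
Applying (a) to the dual of a representation $M$ of this group, we get
\begin{equation}\label{eq:count}
 \dim M\geq c^{\omega(\fa)}\N(\fa)^u\dim(V\otimes M)^J.
\end{equation}
By strong approximation $K(\cO)/K(\fa)=\Gamma(\cO)/\Gamma(\fa)$, so we may take
$M=H^\bullet(\Gamma(\fa),W)$. Then $(V\otimes M)^J=H^\bullet(\Gamma_J,V\otimes W)$, and
$\theta$ acts with finite order on this space. It therefore suffices to prove
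\begin{equation}\label{eq:lower}
 |\cL(\theta,\Gamma_J,V\otimes W)|\geq c^{1+\omega(\fa)}\N(\fa)^\beta .
\end{equation}

Write the sum of Lemma \ref{lem:fixed} as $\cL_0+\cL_1$, where $\cL_0$ comes from the
geometric class of $\theta$. By (c), and by \eqref{eq:class} for the trivial
representation,
\[
 \cL_0=\Tr(\theta|V)\Tr(\theta|W)\sum_{y\in\cY(\theta)/J}\frac{w_\theta(y)}{\vol Z_J(y)}.
\]
Put $\fa_1=\fa_0^2$. If $\fa\subseteq\fa_1$, then $J\subseteq K(\fa_0)$. So $\cL_1=0$, and
all non-zero weights equal $w_\theta(\theta)$. Under $(*)$ all weights equal
$w_\theta(\theta)$ for every $\fa$, because $H^1(F_v,H)$ is trivial for finite $v$ by
Kneser's theorem \cite[Ch.~6]{PR}. In both cases there is no cancellation. Keeping only
$y=\theta$ and using (b), we find
\[
 |\cL_0|\geq\frac{|\Tr(\theta|V)\Tr(\theta|W)|}{\vol(J^\theta)}
 \geq c^{1+\omega(\fa)}\N(\fa)^\beta .
\]

It remains to show that, under $(*)$, we have $|\cL_1|\leq\frac12|\cL_0|$ when $\N(\fa)$ is
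large. If $k_v\geq2k_0$ for some $v\in\Sigma$, or $k_v\geq2$ for some $v\notin\Sigma$, then
$\cL_1=0$ by Lemma \ref{lem:sigma}. Otherwise $J$ and the $V_v$ with $v\in\Sigma$ belong to
a finite list. Then (d) gives
\[
 |\cL_1|\ll|\Tr(\theta|V)|\prod_{v\mid\fa,\ v\notin\Sigma}q_v^{-1/2}
 \ll\N(\fa)^{-1/2}|\cL_0|.
\]
This proves \eqref{eq:lower} and the theorem.\qed

\subsection{Hyperbolic manifolds}
\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Let $\theta$ be the automorphism of $G=\Spin(f)$ induced by the reflection in an
anisotropic vector, and define $\Gamma(\fa)$ accordingly. Then $H$ is a spin group in
$2n+1$ variables, so $\theta$ is relevant. There are $n^2$ orbits of $\theta$ on the
$u=n(n+1)$ positive roots of $G$, and $H$ has $n^2$ positive roots. By
\S\ref{sec:steinberg} condition $(*)$ holds. We have $u+\beta=2n(n+1)$ and
$\dim G=(n+1)(2n+1)$. Betti numbers do not decrease on passing to subgroups of finite
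index, and $[\Gamma_0:\Gamma_0(\fa)]\ll\N(\fa)^{\dim G}$. So the first claim follows from
Theorem \ref{thm:growth}. For $n=1$ the Euler characteristic vanishes, and hence
$B\leq2b_1+2$.
\end{proof}

\subsection{The growth of the cuspidal cohomology}
\begin{proof}[Proof of Corollary \ref{cor:cusp}]
Let $\theta(g)=\tau(g)^{-1}$. It is relevant and has $n^2$ orbits on the $u=2n^2-n$
positive roots. The group $H$ is simply connected of type $C_n$. So $(*)$ holds and
$u+\beta=3n^2$. The bound for $B$ follows as in the previous proof; the finitely many
exceptional ideals are absorbed by $\kappa$, since $B\geq1$.

As $W$ is self-dual, it extends to the semidirect product with $\gth$. Over $\C$ the
automorphism $\theta$ preserves a pinning. By Jantzen's twining formula (see \cite{KLP}),
$\pm\Tr(\theta|W)$ is therefore a product of dimensions of irreducible representations of
$\Spin(2n+1)$. In particular it is not zero, and \eqref{eq:lower} applies.

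\emph{Step 1: the choice of tori.} Let $L/F_v$ be the unramified extension of degree $2n$,
and let $L_0$ be its subfield of degree $n$. We choose $S$ such that $T$ is the norm-one
torus of $L/F_v$. For $v\notin\Sigma$ we lift a Coxeter torus of the finite symplectic
group. For $v\in\Sigma$ we embed $L$ into the quaternion algebra $D_v\otimes L_0$. This
algebra is a free right $D_v$-module of rank $n$, with the hermitian form
$\Tr_{L_0/F_v}(\overline xy)$. The adjoint involution on $M_n(D_v)$ is symplectic, hence
conjugate to $\tau$, and it induces the non-trivial automorphism of $L/L_0$. We take for
$S$ the norm-one torus of $L/L_0$.

In \S\ref{sec:bad} we take $\Omega$ so small that its elements generate $L$ and that it is
disjoint from its non-trivial Galois conjugates. For large $k$ we then have
\begin{equation}\label{eq:ell}
 \Omega+\fp^l\fg_v^\#\subset\Ad(K_v(0))\,\Omega .
\end{equation}
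If $\N(\fa)$ is large, there is a place $v\mid\fa$ such that either $v\notin\Sigma$, or
$v\in\Sigma$ and $k_v$ is large enough for \S\ref{sec:bad} and \eqref{eq:ell}. We fix such
a place $v$.

\emph{Step 2: cuspidality.} Let $P$ be a proper parabolic $F_v$-subgroup with unipotent
radical $N$. We claim that $V_v$ has no non-zero vector fixed by $J_v\cap N(F_v)$. In the
case of \S\ref{sec:DL} this holds because the $R_\lambda$ are cuspidal. In the other cases
some $\psi_X$ would be trivial on the intersection of its domain with $N(F_v)$. Recall that
$\Lie(N)^\perp=\Lie(P)$. In the case of \S\ref{sec:deep} the reduction of $X$ would thus
lie in a proper parabolic subalgebra. In the case of \S\ref{sec:bad} some element of
$X+\fp^l\fg_v^\#$ would lie in $\Lie(P)$. Both are impossible, since these elements have
irreducible characteristic polynomials of degree $2n$.

The value at $g$ of a constant term along $N$ is a linear form on automorphic forms which
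is invariant under $g_v^{-1}N(F_v)g_v$. So every automorphic form which transforms under
$J_v$ by constituents of $V_v^\vee$ is cuspidal. By Franke's theorem \cite{Fr},
$H^\bullet(\Gamma(\fa),W)$ is the relative Lie algebra cohomology of the space of
automorphic forms of level $K(\fa)$. Let $M'\subseteq H_{\rm cusp}^\bullet(\Gamma(\fa),W)$
be the contribution of those cuspidal representations $\pi$ for which $\pi_v$ contains a
constituent of $V_v^\vee$. We have shown that
$(V\otimes M')^J=H^\bullet(\Gamma_J,V\otimes W)$. Now \eqref{eq:count} and \eqref{eq:lower}
give
\[
 \dim M'\geq c^{1+\omega(\fa)}\N(\fa)^{3n^2}.
\]

\emph{Step 3: transfer to $\GL_{2n}$.} Let $\pi$ contribute to $M'$. It occurs in the
restriction of a unitary cuspidal representation $\tilde\pi$ of $\GL_n(D)$
\cite[Ch.~4]{HS}. By \cite{BR} there is a discrete automorphic representation $\Pi$ of
$\GL_{2n}$ with $\mathrm{LJ}(\Pi_w)=\pm\tilde\pi_w$ at every place $w$. Here $\mathrm{LJ}$
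is the map of Grothendieck groups which sends a standard module to its Jacquet--Langlands
transfer, or to zero if there is none. We claim that $\Pi_v$ is supercuspidal. If
$v\notin\Sigma$, then $D_v$ splits, and this follows from Step 2.

Let $v\in\Sigma$, and let $\phi\neq0$ be a vector in $\tilde\pi_v$ on which $J_v$ acts by
some $\psi_X^{-1}$. The matrix coefficient $(g\phi,\phi)$ vanishes unless $g$ intertwines
$\psi_X$. By duality of lattices, this means that $X+\fp^l\fg_v^\#$ meets its image under
$\Ad(g)$. By \eqref{eq:ell} and the choice of $\Omega$, we then have
$g\in K_v(0)L^\times K_v(0)$. This set is compact modulo the centre, and its reduced norms
have valuation divisible by $2n$. So $\tilde\pi_v$ is supercuspidal, and it is isomorphic
to its twist by an unramified character $\mu$ of order $2n$. The corresponding square
integrable representation $\Delta$ of $\GL_{2n}(F_v)$ is also fixed by $\mu$. It is a
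generalised Steinberg representation attached to a supercuspidal representation of some
$\GL_a(F_v)$, and the latter is fixed by $\mu$. Comparing central characters gives
$\mu^a=1$. Thus $a=2n$ and $\Delta$ is supercuspidal. Now $\Delta$ occurs in the expansion
of $\Pi_v$ in standard modules, and all terms of this expansion have the same cuspidal
support. Hence $\Pi_v=\Delta$, as claimed. By \cite{MW} it follows that $\Pi$ is cuspidal,
and hence generic.

\emph{Step 4: the degrees.} At a real place $w$ the generic unitary representation $\Pi_w$
is induced from twists $\Delta_j|\det|^{t_j}$ of square integrable representations, where
$|t_j|<\frac12$ and the family is stable under $t_j\mapsto-t_j$ \cite{Vo}. The map
$\mathrm{LJ}$ preserves infinitesimal characters, and $\pi_w$ is cohomological. So the
entries of the infinitesimal character of $\Pi_w$ differ by integers. This forces
$2t_j\in\Z$, that is, $t_j=0$. Therefore $\Pi_w$, $\tilde\pi_w$ and $\pi_w$ are tempered.

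Put $\ell_0=(n-1)[F:\Q]$ and $i_0=\frac12(\dim X-\ell_0)$. By \cite[III.5]{BW}, the
cohomology of a tempered cohomological representation of the connected group
$G(F\otimes\R)$ has dimension $\binom{\ell_0}{i-i_0}$ in degree $i$. So each degree with
$i_0\leq i\leq i_0+\ell_0$ accounts for at least $2^{-\ell_0}\dim M'$ dimensions.
\end{proof}

\subsection{The limit of the method}
Let $v\notin\Sigma$, so that $\Gamma(\fa_0)/\Gamma(\fa_0\fp_v)=G(\Fq)$. Let $\rho$ be a
$\theta$-stable irreducible representation of $G(\Fq)$, extended to $G(\Fq)\rtimes\gth$.
Lemmas \ref{lem:sigma} and \ref{lem:fixed} give
\[
 \cL(\theta,\Gamma(\fa_0),\rho\otimes W)=\Tr(\theta|\rho)\,\cL(\theta,\Gamma(\fa_0),W).
\]
These numbers determine the Lefschetz numbers of all $g\theta$, $g\in G(\Fq)$, on
$\Gamma(\fa_0\fp_v)$. Up to a constant factor, the dimension of the cohomology which they
detect is the sum below. So at these levels they cannot give a larger exponent than Theorem
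\ref{thm:growth}.

\begin{proposition}\label{prop:sharp}
We have $\sum_\rho\dim\rho\cdot|\Tr(\theta|\rho)|\asymp q^{u+\beta}$, where $\rho$ runs
over the $\theta$-stable irreducible representations of $G(\Fq)$.
\end{proposition}

\begin{proof}
The lower bound was proved in \S\ref{sec:DL}. For the upper bound we use
$\dim\rho\ll q^u$ \cite[Thm.~2.1]{Se} and the orthogonality relation
$\sum_\rho|\Tr(\theta|\rho)|^2=|H(\Fq)|\ll q^{\dim H}$. By the Cauchy--Schwarz inequality
it suffices to show that the number of $\rho$ is $O(q^{\rk H})$.

This number is the number of $G(\Fq)$-classes in $G(\Fq)\theta$. The centraliser of a
semisimple element of this coset is connected and reductive, so it has a bounded number of
rational unipotent classes. By the Jordan decomposition it is thus enough to count the
semisimple classes. A semisimple $y$ normalises $T=Z_G(S)$, where $S$ is a rational maximal
torus of $H_y$. Up to conjugacy there are at most $|\cW|^2$ pairs $(T,T(\Fq)y)$. Each coset
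$T(\Fq)y$ consists of $|S(\Fq)|\ll q^{\rk H}$ classes under $T(\Fq)$.
\end{proof}

\end{document}
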